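\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Int}{int}

\title[Knots in circle bundles: a short proof]{A short proof that knots in circle bundles are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cremaschi and Yarmola proved the oriented knot complement conjecture for orientable circle bundles over closed orientable surfaces of genus $g\geq 2$. We give a short proof of their theorem. Two applications of Gabai's theorem on the Thurston norm, one to a vertical torus and one to a section, confine the surgery to a handlebody, where the Gordon--Luecke Theorem rules it out. The argument needs no theory of one-relator groups, and it treats all Euler numbers and all homology classes of knots at once.
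\end{abstract}

\maketitle

\section{Introduction}

The \emph{oriented knot complement conjecture}, \cite[Problem 1.81(D)]{Kirby} and \cite[Conjecture 6.2]{Gordon}, concerns knots in a closed oriented $3$-manifold whose exteriors are irreducible and are not solid tori. It predicts that the oriented exterior determines such a knot up to an orientation-preserving homeomorphism of the manifold. The case of $\bS^3$ is due to Gordon and Luecke \cite{GL}, and the cases of $\bS^2\times\bS^1$ and of torus bundles to Gabai \cite{Gabai}. Cremaschi and Yarmola \cite{CY} settled it for circle bundles over surfaces of genus at least two. The purpose of this note is to give a short proof of their result.

\begin{theorem}[Cremaschi--Yarmola]\label{main}
Let $s_1$ and $s_2$ be slopes on the boundary torus $T=\partial M$ of a compact oriented $3$-manifold $M$. Suppose that $N=M(s_1)$ is an orientable circle bundle over an orientable surface $S$ with $\chi(S)<0$, and that $M(s_2)\cong^+N$. If $s_1\neq s_2$, then both embeddings $M\hookrightarrow M(s_i)$ are trivial.
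\end{theorem}

Here $\cong^+$ denotes an orientation-preserving homeomorphism, and $M\hookrightarrow M(s_i)$ is \emph{trivial} if the core of the filling solid torus is an unknot, that is, bounds an embedded disk. A homeomorphism of knot exteriors which matches the meridians extends over the knots, and any two unknots are isotopic. So the conjecture follows for these manifolds.

\begin{corollary}
Let $N$ be as in Theorem \ref{main}. If the exteriors of two knots in $N$ are related by an orientation-preserving homeomorphism, then an orientation-preserving homeomorphism of $N$ carries one knot to the other.
\end{corollary}

The same question has been answered for, among others:
\begin{itemize}
\item knots in a solid torus, where some $0$-bridge and $1$-bridge braids do have non-trivial surgeries returning a solid torus \cite{GabaiST,Berge};
\item non-hyperbolic knots in lens spaces \cite{Matignon};
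\item null-homologous knots in $L$-spaces \cite{Gainullin};
\item knots in closed manifolds with finite fundamental group \cite{Lee}.
\end{itemize}
The last two results depend on Heegaard Floer homology. The proof below quotes three classical theorems, all of which are also used in \cite{CY}: the Gordon--Luecke Theorem, Gabai's theorem on the Thurston norm of Dehn fillings, and Waldhausen's description of incompressible surfaces in circle bundles. No result of \cite{CY} is assumed.

\medskip
\noindent\textbf{Relation to the original proof.}
We keep the plan of Cremaschi and Yarmola, which is to find a fibre shared by the two fillings, drill it out, cut along a section, and embed the resulting handlebody in $\bS^3$. Our treatment of knots lying in a ball is also theirs. The use of the Thurston norm to move a surface off a knot goes back to Gabai \cite{Gabai}; see \cite{Ni} for another application to cosmetic surgery.

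The main saving is in finding the shared fibre. In \cite{CY} this rests on showing that one-relator quotients of surface groups are centreless, on an exponent-sum lemma proved with left-orderable quotients of free groups, and on a further analysis of cases. We instead produce one torus which is vertical in both fillings, and observe that both fibre slopes lie in the kernel of a single non-zero homomorphism from its first homology to $\bZ$. The second saving is that the closed and the bounded problem are each divided into three cases in \cite{CY}. One intersection count, Lemma \ref{count}, makes both divisions unnecessary. It is a form of the standard ``half lives, half dies'' principle, which \cite{CY} apply in some of their cases, following Rodr\'iguez-Migueles.

\medskip
\noindent\textbf{Organization.}
Section \ref{bkg} fixes notation and states the results that we quote. Section \ref{proof} proves a version of Theorem \ref{main} for bundles with boundary, constructs the shared fibre, and deduces the theorem.

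\section{Background}\label{bkg}

We work in the smooth category and with integer homology. All $3$-manifolds are connected and oriented, and a Dehn filling inherits its orientation from the manifold being filled. A dot denotes algebraic intersection number.

\begin{theorem}[Gordon--Luecke {\cite[Theorem 2]{GL}}]\label{GLthm}
If a non-trivial Dehn surgery on a knot $K\subset\bS^3$ yields $\bS^3$, then $K$ is the unknot.
\end{theorem}

\subsection*{The Thurston norm and Dehn filling}
For a compact oriented surface $R$, let $\chi_-(R)$ be the sum of $\max\{-\chi,0\}$ over its components. The \emph{Thurston norm} $x_Y(c)$ of $c\in H_2(Y,\partial Y)$ is the least value of $\chi_-$ on a properly embedded surface representing $c$.

Let $X$ be a compact $3$-manifold bounded by tori, let $T$ be one of them, and put $\partial_0X=\partial X\setminus T$. Given slopes $s_1,s_2$ on $T$, we write $Y_i=X(s_i)$ and let $K_i\subset Y_i$ be the core of the filling solid torus. By the exact sequence of the triple $(Y_i,X,\partial_0X)$, a class $c\in H_2(Y_i,\partial Y_i)$ comes from $H_2(X,\partial_0X)$ exactly when $c\cdot K_i=0$. We use the same letter for a class in $X$ and for its images in the fillings.

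\begin{theorem}[Gabai {\cite[Corollary 2.4]{Gabai}}]\label{Gthm}
Suppose that $X$ is irreducible. Let $R$ be a Thurston norm minimizing surface for a class in $H_2(X,\partial X)$, with $R\cap T=\emptyset$. Then $R$ is norm minimizing in $X(s)$ for all but at most one slope $s$ on $T$.
\end{theorem}

Gabai's hypothesis that $X$ be Haken is automatic, since $X$ is irreducible and has boundary. We apply the theorem in the following form.

\begin{corollary}\label{Gcor}
Suppose that $X$ is irreducible and $s_1\neq s_2$. Every $c\in H_2(X,\partial_0X)$ is represented by a surface $R$ disjoint from $T$, whose boundary curves on each torus are essential and coherently oriented, and which satisfies
\[
\chi_-(R)\leq\max\{x_{Y_1}(c),\,x_{Y_2}(c)\}.
\]
\end{corollary}

\begin{proof}
The group $H_2(X,\partial_0X)$ injects into $H_2(X,\partial X)$. Take a representative of $c$ in the latter group with least $\chi_-$. Cap off its inessential boundary curves, and join adjacent, oppositely oriented boundary curves by annuli. Then compress, and discard any null-homologous union of components. None of this increases $\chi_-$. The resulting surface misses $T$, because $\partial c$ vanishes there. By Theorem \ref{Gthm}, it is norm minimizing in $Y_1$ or in $Y_2$.
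\end{proof}

\subsection*{Surfaces in circle bundles}
Let $p\colon Y\to F$ be an oriented circle bundle over a compact connected oriented surface with $\chi(F)<0$. Then $Y$ is irreducible, and the fibre is non-trivial in $\pi_1(Y)$. A surface in $Y$ is \emph{vertical} if it is a union of fibres, and \emph{horizontal} if it is transverse to the fibres. We need three standard facts.

\begin{enumerate}
\item[(B1)] A connected, two-sided, incompressible surface in $Y$, other than a sphere, a disk or a boundary-parallel annulus, is isotopic to a vertical or a horizontal surface \cite{Waldhausen}, \cite[Section 1.2]{Hatcher}. Horizontal surfaces cover $F$, so an incompressible torus can always be made vertical.

\item[(B2)] If $F$ is closed, taking preimages of curves gives an injection $H_1(F)\to H_2(Y)$, $\gamma\mapsto\widehat\gamma$, which is Poincar\'e dual to $p^*\colon H^1(F)\to H^1(Y)$. Thus $\widehat\gamma\cdot\ell=\pm\,\gamma\cdot p_*\ell$ for $\ell\in H_1(Y)$. The image consists of the classes having intersection number zero with the fibre. These classes therefore have Thurston norm zero.

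\item[(B3)] If $F$ has boundary, then $Y=F\times\bS^1$, and every class in $H_2(Y,\partial Y)$ having intersection number $\pm1$ with the fibre is represented by a section. Indeed, up to sign such a class is dual to a map $(y,z)\mapsto u(y)z$ with $u\colon F\to\bS^1$, and the level sets of this map are sections.
\end{enumerate}

\section{Knots in circle bundles and their exteriors}\label{proof}

\noindent\textbf{Proof Outline.}
After two lemmas we prove Theorem \ref{bounded}, which treats $F\times\bS^1$ when the two fillings induce the same product structure on the boundary. Proposition \ref{fibre} then shows that the two closed bundles of Theorem \ref{main} share a fibre, together with its framing. Drilling this fibre reduces Theorem \ref{main} to Theorem \ref{bounded}.

\medskip
The first lemma supplies the classes to which Corollary \ref{Gcor} will be applied. It uses the notation of Section \ref{bkg}.

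\begin{lemma}\label{count}
Suppose that $s_1\neq s_2$. Let $Q_i\subset Y_i$, $i=1,2$, be properly embedded oriented surfaces with $\partial Q_1\cdot\partial Q_2=0$ on $\partial_0X$. Then $Q_1\cdot K_1=0$ or $Q_2\cdot K_2=0$.
\end{lemma}

\begin{proof}
Arrange that $Q_i$ meets the filling solid torus in meridian disks, and that the surfaces $Q_1\cap X$ and $Q_2\cap X$ are transverse. Their boundaries have intersection number zero on $\partial X$, since the two ends of each arc of intersection cancel. The contribution of $\partial_0X$ is zero, and that of $T$ is
\[
\pm(Q_1\cdot K_1)(Q_2\cdot K_2)(s_1\cdot s_2).
\]
As $s_1\cdot s_2\neq0$, the lemma follows.
\end{proof}

The second lemma lets us pass from a handlebody to $\bS^3$.

\begin{lemma}\label{knotting}
Let $K$ be a knot in a handlebody $H$ which lies in no ball of $H$. Then some embedding $H\hookrightarrow\bS^3$ takes $K$ to a non-trivial knot.
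\end{lemma}

\begin{proof}
If $\partial H$ compresses in $H\setminus K$, cut along a compressing disk. This leaves $K$ in a handlebody $H'$ of smaller genus, from which $H$ is recovered by adding $1$-handles. Every embedding of $H'$ in $\bS^3$ extends to $H$. So by induction we may assume that $\partial H$ is incompressible in $H\setminus K$. Its genus $n$ is positive, as $K$ lies in no ball. It now suffices to embed $H$ so that its exterior $E$ has incompressible boundary, for then $\pi_1(\partial H)$ injects into $\pi_1(\bS^3\setminus K)$, which is therefore not cyclic.

The following familiar example will do. Take a planar graph with two vertices joined by $n+1$ edges, tie a small trefoil in every edge, and identify $H$ with a regular neighborhood of the result. Then
\[
E=(P\times I)\cup E_0\cup\dots\cup E_n,
\]
where $P$ is a sphere with $n+1$ holes and each $E_j$ is a trefoil exterior, glued along a meridional annulus to one component of $A=\partial P\times I$. The annuli $A$ are incompressible on both sides.

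Suppose that $\partial E$ has a compressing disk $D$, and choose one meeting $A$ in the fewest components. The usual disk exchanges show that $D\cap A$ consists of spanning arcs of $A$. There is at least one such arc, since $P\times\partial I$ is incompressible in $P\times I$ and $\partial E_j\setminus A$ is incompressible in $E_j$. An outermost arc of $D$ then cuts off a disk, in $P\times I$ or in some $E_j$, whose boundary crosses $A$ exactly once. This cannot happen in $P\times I$, where $A$ separates the boundary into top and bottom. Nor can it happen in $E_j$, whose boundary is incompressible.
\end{proof}

\begin{remark}
In \cite{CY} the embedding is obtained by knotting a single handle. That handle cannot be chosen arbitrarily among those which $K$ runs over. For instance, let $K$ be one of the Borromean rings, in the standard genus two handlebody whose meridians are the other two. Knotting either one of the two handles leaves $K$ trivial. This is why we knot every edge.
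\end{remark}

We can now treat bundles with boundary. The statement is a special case of the corresponding theorem in \cite[Section 3]{CY}, and is all that we need.

\begin{theorem}\label{bounded}
Let $X$ be a compact irreducible $3$-manifold bounded by two tori $T$ and $T'$, and let $s_1,s_2$ be slopes on $T$. Assume that
\begin{enumerate}
\item $Y_1=X(s_1)$ is diffeomorphic to $F\times\bS^1$, where $F$ is an orientable surface of genus $g\geq1$ with one boundary component;
\item some diffeomorphism from $Y_1$ to $Y_2=X(s_2)$ preserves every slope on $T'$.
\end{enumerate}
Then $s_1=s_2$.
\end{theorem}

\begin{proof}
Suppose that $s_1\neq s_2$. Carry the product structure of $Y_1$ to $Y_2$ by the diffeomorphism in (2). On $T'$, the sections $F\times\{1\}$ of the two products then have the same boundary slope $\sigma$, and the fibres have the same slope $\phi$.

\smallskip
\noindent\textbf{Step 1.} \emph{Some surface $R\subset X$ is isotopic to a section in each $Y_i$.}

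By Lemma \ref{count}, one of the two sections has intersection number zero with the corresponding core $K_i$. Its class therefore comes from some $c\in H_2(X,T')$ with $\partial c=\pm\sigma$. Since $\sigma\cdot\phi=\pm1$, the class $c$ has intersection number $\pm1$ with the fibre in both fillings. By (B3), $x_{Y_i}(c)\leq 2g-1$ for $i=1,2$. Corollary \ref{Gcor} gives a surface $R\subset X$ with $\chi_-(R)\leq2g-1$, whose boundary is a single curve of slope $\sigma$ on $T'$. Discard its closed components, so that $R$ is connected and has genus at most $g$.

In either filling, the projection $R\to F$ has degree $\pm1$, as one sees on the boundary. Hence $\pi_1(R)\to\pi_1(F)$ is onto. It maps a free group of rank at most $2g$ onto one of rank $2g$, so it is an isomorphism. Thus $R$ has genus $g$ and is incompressible in $Y_i$. By (B1) it is isotopic to a horizontal surface, which covers $F$ with degree one and so is a section.

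\smallskip
\noindent\textbf{Step 2.} \emph{Cutting along $R$ gives handlebodies which agree along their boundary.}

By Step 1 there are diffeomorphisms $\theta_i\colon R\times\bS^1\to Y_i$ with $\theta_i(y,1)=y$, which send the circles over $\partial R$ to curves of slope $\phi$. Reflecting $\bS^1$ if necessary, we take both to preserve orientation. Then $h=\theta_2\circ\theta_1^{-1}\colon Y_1\to Y_2$ preserves orientation and fixes $R$ pointwise, so it preserves the two sides of $R$.

Let $H_i\cong R\times I$ be the handlebody obtained by cutting $Y_i$ along $R$. Since $R\subset X$, the handlebody $H_2$ is the result of $s_2$-surgery on $K_1\subset H_1$. The common boundary $\partial H_1=\partial H_2$ consists of two copies of $R$ and an annulus in $T'$. The map $h$ induces a diffeomorphism $H_1\to H_2$ which is the identity on both copies of $R$. On the annulus it is isotopic, relative to the boundary, to a power of the Dehn twist about $\sigma$. This power is zero, because $h$ preserves the slope $\phi$. After an isotopy, then, $h\colon H_1\to H_2$ is the identity on the boundary.

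\smallskip
\noindent\textbf{Step 3.} \emph{Embedding in $\bS^3$.}

The knot $K_1$ lies in no ball of $H_1$, since the boundary of such a ball would give a sphere in $X$ separating $T$ from $T'$. By Lemma \ref{knotting}, we can write $\bS^3=E\cup H_1$ with $K_1$ a non-trivial knot. Surgery on $K_1$ along $s_2$ yields $E\cup H_2$, and $\mathrm{id}_E\cup h$ identifies this manifold with $\bS^3$. As $s_2$ is not the meridian $s_1$, this contradicts Theorem \ref{GLthm}.
\end{proof}

We turn to closed bundles. By an isotopy of a fibration we mean its image under an ambient isotopy.

\begin{proposition}\label{fibre}
Let $M$ be a compact irreducible $3$-manifold with boundary a torus $T$, and let $s_1\neq s_2$ be slopes on $T$. Assume that each $N_i=M(s_i)$ is an oriented circle bundle $p_i\colon N_i\to S$ over a closed oriented surface of genus $g\geq2$. Then, after isotopies of the two fibrations, there is a solid torus $U\subset\Int M$ which is the preimage of a disk under both $p_1$ and $p_2$, and the fibres of $p_1$ and $p_2$ have the same slope on $\partial U$.
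\end{proposition}

\begin{proof}
If $p_{1*}[K_1]$ and $p_{2*}[K_2]$ were both non-zero in $H_1(S)$, there would be vertical tori $Q_i\subset N_i$ with $Q_i\cdot K_i\neq0$ for $i=1,2$, contrary to Lemma \ref{count}. So we may assume that $p_{1*}[K_1]=0$. The homomorphism
\[
\pi\colon H_1(M)\longrightarrow H_1(N_1)\xrightarrow{\ p_{1*}\ }H_1(S)
\]
then vanishes on $H_1(T)$, and so it factors through $H_1(N_2)$ as well. Let $\delta\in H_1(S)$ be the image of the fibre of $N_2$. It is a multiple of a member of some symplectic basis. Since $g\geq2$, we can choose $\alpha,\beta\in H_1(S)$ with
\[
\alpha\cdot\beta=1,\qquad \alpha\cdot\delta=\beta\cdot\delta=0 .
\]
We use $\alpha$ to find a torus and $\beta$ to identify its fibres.

The vertical class $\widehat\alpha\in H_2(N_1)$ has intersection number zero with $K_1$, so it comes from a class $a\in H_2(M)$. By (B2), $a\cdot\ell=\pm\,\alpha\cdot\pi(\ell)$ for every loop $\ell$ in $M$. Hence $a$ has intersection number zero with the fibre of $N_1$ and with the fibre of $N_2$. By (B2) again, its Thurston norm vanishes in both fillings. Corollary \ref{Gcor} now represents $a$ by disjoint spheres and tori in $M$.

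Discard the separating components, which does not change the class in $N_1$. Each remaining component is non-separating in $M$, and hence in both $N_i$. It is therefore an incompressible torus in both, since an irreducible manifold has no non-separating sphere. By (B1), these tori are isotopic in $N_1$ to vertical tori over curves whose homology classes sum to $\alpha$. As $\alpha\cdot\beta\neq0$, one of the tori, say $\tau$, lies over a curve having non-zero intersection number with $\beta$. In other words, the homomorphism
\[
u\colon H_1(\tau)\to\bZ,\qquad u(\ell)=\pi(\ell)\cdot\beta,
\]
is non-zero.

By (B1), we can isotope both fibrations so that $\tau$ is vertical. A fibre of $p_1$ on $\tau$ is sent by $\pi$ to $0$, and a fibre of $p_2$ is sent to $\pm\delta$. Both therefore lie in the kernel of $u$, which has rank one. So the two fibrations have the same slope on $\tau$.

After a further isotopy, some curve on $\tau$ is a fibre of both. Let $U\subset\Int M$ be a thin tubular neighborhood of this curve, meeting $\tau$ in an annulus. By uniqueness of tubular neighborhoods, we can isotope each fibration, keeping $\tau$ vertical, so that $U$ is the preimage of a disk. On $\partial U$, both fibrations have the slope of $\tau\cap\partial U$.
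\end{proof}

It remains to put the two results together.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $s_1\neq s_2$. Write $N_i=M(s_i)$, and let $K_i\subset N_i$ be the cores. Fix an orientation-preserving diffeomorphism $\Phi\colon N_1\to N_2$, and use it to carry the fibration of $N_1$ to $N_2$. The base $S$ is closed, of genus $g\geq2$.

Suppose first that some sphere in $M$ bounds no ball in $M$. It bounds a ball $B_i$ in the irreducible manifold $N_i$, and $B_i$ must contain the filling solid torus. Thus $B_1$ and $B_2$ are the two fillings of the same piece of $M$. Capping off $B_i$ with a ball makes $K_i$ a knot in $\bS^3$ with a non-trivial surgery yielding $\bS^3$. By Theorem \ref{GLthm}, $K_i$ bounds a disk, which can be taken to lie in $B_i$. Both embeddings are then trivial, as required.

Suppose now that $M$ is irreducible. We derive a contradiction. Isotope the fibrations and choose $U$ as in Proposition \ref{fibre}, changing $\Phi$ by an isotopy so that it still sends fibres to fibres. In $N_2$, the solid tori $\Phi(U)$ and $U$ are the preimages of two disks in $S$. Lifting an isotopy between these disks, we may assume that $\Phi(U)=U$.

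The restriction of $\Phi$ to $T'=\partial U$ preserves the meridian slope of $U$ and the common fibre slope. These form a basis of $H_1(T')$, in which $\Phi$ therefore acts by a diagonal matrix with entries $\pm1$. Since $\Phi$ preserves orientation, the determinant is $1$ and the matrix is $\pm I$. So $\Phi$ preserves every slope on $T'$.

Put $X=M\setminus\Int U$. A sphere in $X$ bounds a ball in $M$, and this ball cannot contain $U$, whose core is non-trivial in $\pi_1(N_1)$. Hence $X$ is irreducible. The filling $X(s_1)=N_1\setminus\Int U$ is the trivial circle bundle over a genus $g$ surface with one boundary component, and $\Phi$ restricts to a diffeomorphism $X(s_1)\to X(s_2)$ preserving every slope on $T'$. Theorem \ref{bounded} gives $s_1=s_2$, a contradiction.
\end{proof}

\begin{remark}
The orientation hypothesis is used only to compute the determinant in the last proof, and it cannot be dropped. For $e\neq0$, the exterior of a fibre has two different fillings which are the bundles of Euler numbers $e$ and $-e$, and these are homeomorphic by an orientation-reversing map.
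\end{remark}

\end{document}
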